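\documentclass[11pt]{article}

\usepackage{enumitem}
\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{Online Scheduling of Parallel DAG Jobs without Speed Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parallel program is commonly modelled as a directed acyclic graph (DAG) of tasks. When such jobs arrive online on $m$ processors, FIFO is constant-competitive for the maximum flow-time, provided that its processors are slightly faster than those of the optimum. At equal speed, a constant ratio was known for out-trees, and the question was open for series-parallel and arbitrary DAGs.

This paper gives a deterministic $56$-competitive algorithm for arbitrary DAGs. It uses no extra speed and completes every job. It echoes an idea from scheduling with rejections: removing part of the load at regular intervals can replace extra speed. Here the removed load is kept in reserve, and it is run on the processors that the remaining work leaves idle.

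The algorithm reads each DAG on arrival and solves NP-hard offline problems. We also give a polynomial-time $O(\log N)$-competitive algorithm, where $N$ is the number of tasks. Finally, we show that reading the DAG is necessary. The optimal ratio of non-clairvoyant algorithms is $\Theta(m)$, even for out-trees and with randomization. In particular, FIFO is not $O(\log m)$-competitive, as had been suggested.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Programs written for multicore machines expose their parallelism as a DAG, whose vertices are tasks and whose arcs are dependencies. A server that receives a stream of such programs must share its processors among them. A basic measure of its service is the \emph{maximum flow-time}, the longest time that any program stays in the system.

For sequential jobs, First-In-First-Out (FIFO) has a small constant competitive ratio~\cite{BCM98}. DAG jobs are harder, because a scheduler can reach a state in which much work is pending and little of it is ready. Processors then idle. If the input keeps the optimum fully loaded, this time is never recovered, and small losses add up to a large delay.

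Speed augmentation~\cite{KP00} removes the difficulty, since the extra speed makes up for the losses. Agrawal, Li, Lu and Moseley~\cite{ALLM16max} proved that FIFO is $O(1/\epsilon)$-competitive with speed $1+\epsilon$. Agrawal, Moseley, Newman and Pruhs~\cite{AMNP24} then studied the problem at equal speed. They gave an $O(1)$-competitive algorithm for out-trees and left series-parallel and arbitrary DAGs open. They also proved that FIFO is $\Omega(\log m)$-competitive, and gave evidence that it is $O(\log m)$-competitive.

For total flow-time, Lucarelli, Moseley, Thang, Srivastav and Trystram~\cite{LMTST18} found a way to do without extra speed. Their algorithm rejects a large waiting job at regular intervals, and their analysis keeps that job as fictitious load for some time afterwards. We also set load aside, in a problem in which nothing may be rejected, and answer the open question for arbitrary DAGs.

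\subsection{Models, Problems and Contribution}

\paragraph{Clairvoyant Maximum Flow-time Minimization}
There are $m$ identical processors, and \emph{slot} $t$ is the time interval $[t,t+1)$. Each job $j$ has an integer \emph{release time} $r_j\geq0$ and consists of a non-empty DAG of unit-length \emph{tasks}. There are no arcs between jobs. A preemptible task of integer length is represented by a path. An unexecuted task is \emph{ready} at time $t$ if its job has been released and all its predecessors were run before time $t$. In each slot, a schedule runs at most $m$ ready tasks; the slot is \emph{full} if it runs exactly $m$.

The completion time $C_j$ is the end of the last slot used by $j$. The goal is to minimize $\max_j (C_j-r_j)$, and $\OPT$ denotes the offline optimum. A \emph{clairvoyant} online algorithm learns the DAG of $j$ at time $r_j$.

The \emph{span} of a job is the largest number of tasks on one of its paths. Let $\lambda$ be the smallest positive integer $T$ such that
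\begin{enumerate}[label=(B\arabic*),topsep=4pt,itemsep=1pt]
\item every job has span at most $T$, and
\item for all integers $a\leq b$, the jobs released at times $a,\ldots,b$ have at most $m(b-a+T)$ tasks in total.
\end{enumerate}
Both conditions hold for $T=\OPT$, so $\lambda\leq\OPT$. They continue to hold when $T$ is increased. We also use Graham's observation~\cite{Graham66}. If released jobs of span at most $T$ are run \emph{greedily}, with as many ready tasks as possible in each slot, then at most $T$ slots are not full. Indeed, each such slot runs all ready tasks and so reduces the remaining span.

\begin{theorem}\label{thm:main}
There is a deterministic clairvoyant $56$-competitive algorithm for minimizing the maximum flow-time of arbitrary DAG jobs on any number of identical processors.
\end{theorem}

For comparison, suppose first that rejections are allowed. The idea of~\cite{LMTST18} then applies directly.

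\begin{lemma}\label{lem:reject}
Given $\epsilon\in(0,1]$ and an integer $T\geq\OPT$, an online algorithm can reject at most an $\epsilon$-fraction of the jobs and complete every other job with flow-time $O(T/\epsilon)$.
\end{lemma}
\begin{proof}
Let $L=\lceil 1+3/\epsilon\rceil T$, and collect the jobs released in $[bL,(b+1)L)$. By (B2), they have at most $m(L+T)$ tasks, and each job has at most $mT$. Reject them in non-increasing order of size until at most $m(L-T)$ tasks remain. If anything is rejected, then at most $3mT$ out of more than $m(L-T)$ tasks are removed, which is at most an $\epsilon$-fraction. The rejected jobs are the largest ones, so they are also at most an $\epsilon$-fraction by number. The greedy schedule of the other jobs has at most $L-T$ full slots and $T$ further slots. It therefore fits into $[(b+1)L,(b+2)L)$.
\end{proof}

In this proof, the removed load pays for the processors that the remaining load wastes. For Theorem~\ref{thm:main}, we remove a part of the load that can later be run on exactly those processors. We cut the input into blocks and compute an offline schedule for each block. The middle third of this schedule, its \emph{core}, is withdrawn into a reserve. The other two thirds are run at their own pace, and the reserve fills every gap that they leave.

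This requires two further steps. First, a core may have gaps of its own, which we fill with fictitious tasks. We choose the cores so that the fictitious load is paid for \emph{exactly} by the idle time of the optimum; any constant-factor loss here would accumulate. Second, a single core cannot fill gaps of arbitrary size, since a partly executed step blocks the next one. Two interleaved cores can. Unlike~\cite{LMTST18}, we do not use linear programming duality.

\paragraph{Polynomial-Time Maximum Flow-time Minimization}
The algorithm of Theorem~\ref{thm:main} solves offline scheduling problems with precedence constraints, which are NP-hard~\cite{Ullman75}. Greedy schedules can be used instead, at a logarithmic cost. Let $N$ be the total number of tasks, and note that $\lambda\leq N$.

\begin{theorem}\label{thm:poly}
There is a deterministic clairvoyant algorithm for arbitrary DAG jobs that uses time polynomial in $m$ and $N$ per slot and has maximum flow-time $O(\lambda\log(2\lambda))$. In particular, it is $O(\log(2N))$-competitive.
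\end{theorem}

The next lemma shows that this bound in terms of $\lambda$ is tight up to a factor $O(\log\log\lambda)$, even offline. It also shows that Theorem~\ref{thm:main} cannot be proved by comparing only with the usual span and load bounds (B1) and (B2).

\begin{lemma}\label{lem:gap}
For every integer $K\geq2$, there is an instance with series-parallel jobs and $m=2K$ such that $\lambda=2(8K^2)^{K+1}$ and $\OPT>K\lambda/2$. Thus $\OPT/\lambda$ can be $\Omega(\log\lambda/\log\log\lambda)$.
\end{lemma}
\begin{proof}
Let $B=8K^2$. A job is a sequence of stages, and every task of a stage precedes every task of the next. There are $B^{K+1}$ \emph{wide} stages of $m$ tasks each, numbered from $1$. After wide stage $x$, for each $k\in\{1,\ldots,K\}$ such that $B^k$ divides $x$, we insert $8KB^{k-1}$ stages of one task each. The number of these single tasks is $K\cdot 8KB^{K}=B^{K+1}$. So the job has span $2B^{K+1}$ and $mP$ tasks, where $P=(1+1/m)B^{K+1}$ is an integer.

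Let $n=KmP$, and release one such job at each time $iP$ with $0\leq i<n$. Condition (B2) holds for $T=P$, so $\lambda=2B^{K+1}$.

Suppose that a schedule has maximum flow-time at most $KP$. Then at most $K=m/2$ jobs run during each \emph{period} $[iP,(i+1)P)$, and hence every full slot runs at least $m/2$ wide tasks. We claim the following for $0\leq k\leq K$: among any $8KB^k$ consecutive slots of a period in which at most $k$ jobs run wide tasks, some slot is not full.

This is clear for $k=0$. Let $k\geq1$, and suppose that all these slots are full. The first $4KB^k$ of them run at least $2KmB^k$ wide tasks, so some job runs at least $mB^k$ wide tasks there. That job completes $B^k$ consecutive wide stages, one of which has a number divisible by $B^k$. It runs no wide task in the following $8KB^{k-1}\leq4KB^k$ slots. These slots contradict the claim for $k-1$.

Since $8KB^K\leq P$, each of the first $n$ periods contains a slot that is not full. All $nmP$ tasks are run before time $(n-1+K)P$, so $nmP\leq(n-1+K)mP-n$. This contradicts $n=KmP$. Hence $\OPT>KP>K\lambda/2$.
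\end{proof}

\paragraph{Non-clairvoyant Maximum Flow-time Minimization}
A \emph{non-clairvoyant} algorithm learns about a task, and about the arcs entering it, only when the task becomes ready. FIFO is such an algorithm. It orders the jobs by release time, with ties broken in a fixed way, and in each slot it runs as many ready tasks as possible, preferring earlier jobs. An \emph{out-tree} is a rooted tree whose arcs point away from the root.

\begin{theorem}\label{thm:nonclair}
For $m\geq4$, every non-clairvoyant algorithm has competitive ratio at least $\lfloor m/4\rfloor/8$. This holds even if all jobs are out-trees and the algorithm is randomized against an oblivious adversary. FIFO is $(m+1)$-competitive on arbitrary DAGs.
\end{theorem}

\subsection{Related Work}

The closest work is that of Agrawal, Moseley, Newman and Pruhs~\cite{AMNP24}. To our knowledge, their results are the best previous ones for DAG jobs at equal speed. Their algorithm for out-trees splits the schedule of a group of jobs into an irregular beginning and a rectangular remainder, and uses the remainder to keep processors busy. Our use of wide parts as filler follows theirs. Their rectangle comes from the structure of out-trees, and a general DAG need not have one. The choice of the cores, the comparison with the idle time of the optimum, and the interleaving of two cores are what we add. They also proved that FIFO is $O(\log\max\{m,\OPT\})$-competitive on batched instances, in which release times are multiples of $\OPT$. Theorem~\ref{thm:nonclair} shows that this does not extend to general release times.

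For sequential jobs, Bender, Chakrabarti and Muthukrishnan~\cite{BCM98} analyzed FIFO, and Amb\"uhl and Mastrolilli~\cite{AM05} gave an optimal $(2-1/m)$-competitive preemptive algorithm. With speed augmentation, DAG jobs have been studied for maximum flow-time~\cite{ALLM16max} and for average flow-time~\cite{ALLM16avg}. Pruhs, Robert and Schabanel~\cite{PRS10} studied maximum flow-time in the different model of speed-up curves.

The rejection model is due to Choudhury, Das, Garg and Kumar~\cite{CDGK15}. Rejection alone was shown to suffice for non-preemptive total flow-time in~\cite{LMTST18}, and for its weighted version in~\cite{GKL18,LMTST18w}. We also use standard tools: batching and doubling (see, e.g.,~\cite{SWW95}), and a covering version of the random delays of Leighton, Maggs and Rao~\cite{LMR94}.

\section{Minimize Maximum Flow-time}
\label{sec:main}

\paragraph{List Formulation}
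We describe schedules by lists. Besides real tasks, a list may contain \emph{dummy tasks}, which belong to no job. Running a dummy task means leaving one processor idle for one slot.

\begin{definition}
A \emph{layering} of a set of jobs is a sequence of sets, called \emph{layers}, each with at most $m$ real or dummy tasks. Every task of the jobs appears exactly once, in a later layer than all its predecessors. A layer is \emph{full} if it has exactly $m$ elements. A list of tasks is \emph{separated} if every task stands at least $m$ positions after each of its predecessors.
\end{definition}

We will build lists by interleaving the layerings of disjoint sets of jobs, writing out each layer in an arbitrary order. Such a list is separated if each layering keeps its order and a full layer lies between any two of its successive layers. A separated list can be executed without losing any further processor time.

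\begin{lemma}\label{lem:queue}
Let $L$ and $D$ be positive integers. Suppose that at each time $(b+1)L$, for $b=0,1,\ldots$, a list $Q_b$ of released tasks and dummy tasks, called a \emph{batch}, is appended to a queue. Suppose that
\begin{enumerate}[label=(\roman*),topsep=4pt,itemsep=1pt]
\item the list $Q_0Q_1\cdots$ contains every real task exactly once and is separated, and
\item any $n$ consecutive batches have at most $m(nL+D)$ entries in total.
\end{enumerate}
In each slot, run the first $m$ entries of the queue, or all of them if there are fewer. This schedule is feasible, and it finishes $Q_b$ by time $(b+2)L+D$.
\end{lemma}
\begin{proof}
The positions of two entries run in the same slot differ by less than $m$. By (i), each task is therefore run in a later slot than its predecessors.

Let $a\leq b$ be the largest index such that all batches before $Q_a$ are finished by time $(a+1)L$; the index $0$ has this property. A slot that runs fewer than $m$ entries empties the queue. By the choice of $a$, no such slot lies between times $(a+1)L$ and $(b+1)L$. So, from time $(a+1)L$ on, every slot before the one that finishes $Q_b$ runs $m$ entries of $Q_a,\ldots,Q_b$. By (ii), $Q_b$ is finished by time $(a+1)L+(b-a+1)L+D$.
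\end{proof}

The next lemma lets us assume that a bound on $\OPT$, or on $\lambda$, is known.

\begin{lemma}\label{lem:double}
Let $\mu$ be either $\OPT$ or $\lambda$, and let $f$ be a positive integer-valued function with $f(2T)\geq2f(T)$. Suppose that for each $T\in\{2,4,8,\ldots\}$, an online algorithm $\mathcal{A}_T$ has maximum flow-time at most $f(T)$ on every instance with $\mu\leq T$. Then a single online algorithm has maximum flow-time at most $2f(T^*)$ on every instance, where $T^*\leq2\mu$ is the smallest power of two that is at least $\max\{2,\mu\}$.
\end{lemma}
\begin{proof}
Deleting jobs does not increase $\mu$. The \emph{class} of job $j$ is the smallest power of two $T\geq2$ such that the jobs released up to time $r_j$ form an instance with $\mu\leq T$. Classes are non-decreasing in the release time and at most $T^*$. The jobs of class $T$ form an instance with $\mu\leq T$.

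Simulate $\mathcal{A}_T$ on the jobs of class $T$, starting its clock at the first release of that class. Run each of its real tasks $f(T)$ slots later than the simulation does. If $r$ is the last release time of class $T$, then this class is finished by time $r+2f(T)$. A later class $T'\geq2T$ runs nothing before time $r+f(T')\geq r+2f(T)$. So different classes use different slots, and every job has flow-time at most $2f(T^*)$.
\end{proof}

\paragraph{The Algorithm and Definition of the Reserve}
Fix an even integer $T\geq\OPT$. \emph{Block} $b$ consists of the jobs released in $[2bT,2(b+1)T)$. Blocks may be empty, and we include empty blocks with negative indices.

At time $2(b+1)T$, block $b$ is known. Among all its layerings with exactly $3T$ layers and no dummy tasks, the algorithm chooses one that \emph{maximizes the number of tasks in the middle $T$ layers}. Empty layers are allowed. Such a layering exists, because an optimal schedule runs the whole block during $[2bT,2bT+3T)$. The algorithm then adds dummy tasks to the middle $T$ layers until each is full. We write the result as
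\[
\underbrace{H_b^1,\ldots,H_b^T}_{\text{head}},\quad
\underbrace{M_b^1,\ldots,M_b^T}_{\text{core}},\quad
\underbrace{Z_b^1,\ldots,Z_b^T}_{\text{tail}}.
\]
Let $h_b$ and $z_b$ be the numbers of tasks in the head and in the tail. Both are at most $mT$. An empty block has $h_b=z_b=0$ and a core of dummy tasks.

The \emph{reserve} for batch $b$ alternates between the first half of core $b-1$ and the second half of core $b-2$:
\[
R_b^{2i-1}=M_{b-1}^{\,i},\qquad R_b^{2i}=M_{b-2}^{\,T/2+i}\qquad(1\leq i\leq T/2).
\]
For $b\geq0$, the batch formed at time $2(b+1)T$ is
\[
Q_b=\bigl(H_b^1,R_b^1,Z_{b-3}^1\bigr),\ \bigl(H_b^2,R_b^2,Z_{b-3}^2\bigr),\ \ldots,\ \bigl(H_b^T,R_b^T,Z_{b-3}^T\bigr).
\]
We call each triple a \emph{round}. Algorithm $\mathcal{A}_T$ runs the batches as in Lemma~\ref{lem:queue}, with $L=2T$.

\paragraph{Analysis}
We verify the two conditions of Lemma~\ref{lem:queue}.

\begin{lemma}\label{lem:sep}
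The list $Q_0Q_1\cdots$ contains every real task exactly once and is separated.
\end{lemma}
\begin{proof}
Give round $k$ of batch $b$ the number $bT+k$. The middle layer of every round is full. The layers of a block $b\geq0$ appear once each and in their own order, as follows.
\begin{itemize}[leftmargin=*,topsep=4pt,itemsep=1pt]
\item The head layers are first in rounds $bT+1,\ldots,(b+1)T$.
\item The core layers are in the middle of rounds $(b+1)T+1,(b+1)T+3,\ldots,(b+2)T-1$, and then of rounds $(b+2)T+2,(b+2)T+4,\ldots,(b+3)T$.
\item The tail layers are last in rounds $(b+3)T+1,\ldots,(b+4)T$.
\end{itemize}
Let $X$ and $Y$ be successive layers of the block, so that $Y$ is in a later round than $X$. If $X$ is a head layer, the middle layer of its round lies between $X$ and $Y$. If $Y$ is a tail layer, the middle layer of its round does. Otherwise both are core layers. Their round numbers then differ by at least two, and the middle layer of an intermediate round lies between them.
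\end{proof}

The following lemma is where the algorithm is compared with the optimum. An optimal schedule depends on future jobs, but the comparison can be made one block at a time.

\begin{lemma}\label{lem:boundary}
For $0\leq a\leq b$, we have $\sum_{i=a}^{b}(h_i+z_i)\leq mT(b-a+2)$.
\end{lemma}
\begin{proof}
Fix an optimal schedule $\mathcal{S}$ of the whole instance, and let $J_i=[2iT,2iT+T)$. Restricted to block $i$, the schedule $\mathcal{S}$ is a layering with $3T$ layers. Its first $T$ layers are the slots of $J_i$, and its last $T$ layers are the slots of $J_{i+1}$. The algorithm minimizes the number of tasks outside the middle. Hence $h_i+z_i$ is at most the number of tasks of block $i$ that $\mathcal{S}$ runs during $J_i\cup J_{i+1}$.

Different blocks have different tasks. So the sum is at most the number of tasks that $\mathcal{S}$ runs during $J_a\cup\cdots\cup J_{b+1}$, which consists of $T(b-a+2)$ slots.
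\end{proof}

\begin{lemma}\label{lem:size}
Any $n$ consecutive batches have at most $m(2nT+4T)$ entries in total.
\end{lemma}
\begin{proof}
Batch $b$ has $h_b+mT+z_{b-3}\leq3mT$ entries, which proves the claim for $n\leq4$. Let $n>4$, and consider $Q_a,\ldots,Q_{a+n-1}$. Their reserves have $nmT$ entries. The batches contain the heads and tails of blocks $a,\ldots,a+n-4$, which have at most $(n-2)mT$ entries by Lemma~\ref{lem:boundary}. They contain three further heads and three further tails, with at most $6mT$ entries. The total is at most $(2n+4)mT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:sep} and~\ref{lem:size}, Lemma~\ref{lem:queue} applies with $L=2T$ and $D=4T$. A job of block $b$ is released no earlier than $2bT$, and all its tasks are in $Q_b,\ldots,Q_{b+3}$. It is therefore complete by time $2(b+5)T+4T$, and its flow-time under $\mathcal{A}_T$ is at most $14T$. Lemma~\ref{lem:double}, with $\mu=\OPT$ and $f(T)=14T$, gives maximum flow-time at most $28T^*\leq56\cdot\OPT$.
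\end{proof}

\section{Minimize Maximum Flow-time in Polynomial Time}
\label{sec:poly}

\paragraph{Formulation}
A greedy layering has many full layers, but they need not be consecutive, so it may have no core. We build the reserve from the full layers of logarithmically many blocks, shifted so that they cover each other's gaps.

Fix an integer $T\geq\lambda$. In this section, \emph{block} $i$ consists of the jobs released in $[3iT,3(i+1)T)$, and blocks with negative indices are again empty. By (B2), a block has at most $4mT$ tasks. Its greedy layering has at most $4T$ full layers and at most $T$ other layers.

Call the block \emph{light} if fewer than $T$ of these layers are full. In that case, append full layers of dummy tasks until exactly $T$ layers are full. A light block then has at most $2mT$ entries. Finally, append empty layers so that every block has exactly $5T$ layers, numbered $0,\ldots,5T-1$. At least $T$ of them are full.

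\paragraph{Algorithm}
Let $\kappa=\lfloor10\ln(5T)\rfloor+1$ and $L=6\kappa T$. \emph{Group} $g$ consists of the $2\kappa$ blocks whose jobs are released in $[gL,(g+1)L)$. Its first $\kappa$ blocks form its \emph{lower half}, and the others its \emph{upper half}. \emph{Rounds} are now indexed by the integers, and \emph{window} $g$ consists of rounds $5Tg,\ldots,5T(g+1)-1$.

At time $(g+1)L$, the algorithm gives each block $i$ of group $g$ an offset $o_i\in\{0,\ldots,10T-1\}$. Layer $k$ of this block is placed in round $5Tg+o_i+k$. The group thus occupies only windows $g$, $g+1$ and $g+2$. The empty groups $-2$ and $-1$ are treated in the same way at the start.

The offsets are chosen separately for each half, one block at a time. A round is \emph{covered} by a half if some block of that half places a full layer in it. Each block takes an offset that covers as many as possible of the rounds of window $g+1$ that its half has not yet covered.

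For $g\geq0$, the batch $Q_g$ lists the rounds of window $g$ in increasing order. Within a round, the layers are listed in \emph{decreasing} order of block index. This batch depends only on groups $g-2$, $g-1$ and $g$, so it is known at time $(g+1)L$. The batches are run as in Lemma~\ref{lem:queue}.

\paragraph{Analysis}
We again check separation and then the sizes of the batches.

\begin{lemma}\label{lem:cover}
Each half of group $g$ covers every round of window $g+1$. The list $Q_0Q_1\cdots$ contains every real task exactly once and is separated.
\end{lemma}
\begin{proof}
A round of window $g+1$ has the form $5Tg+x$ with $5T\leq x<10T$. Layer $k$ of a block lands in it for the offset $x-k$, which is always admissible. So at least $T$ of the $10T$ offsets of any block cover this round. By averaging, the chosen offset covers at least a tenth of the uncovered rounds. After $\kappa$ blocks, at most $5Te^{-\kappa/10}<1$ rounds remain uncovered.

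The layers of a block $i\geq0$ appear once each, in their own order. Consider two successive ones, in rounds $\rho$ and $\rho+1$, where $\rho$ lies in window $g$. Suppose that $i$ is larger than every index in the lower half of group $g-1$. That half has a full layer in round $\rho$, and it is listed after the layer of $i$. Otherwise, $i$ is smaller than every index in the upper halves of groups $g-1$ and $g$. One of these halves has a full layer in round $\rho+1$, and it is listed before the layer of $i$. In both cases, a full layer lies between the two layers of $i$.
\end{proof}

\begin{lemma}\label{lem:size2}
Any $n$ consecutive batches have at most $m(nL+2L+T)$ entries in total.
\end{lemma}
\begin{proof}
Consider $p$ consecutive blocks, of which $\ell$ are light. The other blocks contain no dummy tasks and form at most $\ell+1$ maximal runs. By (B2), a run of $q$ blocks has at most $m(3qT+T)$ entries. So the $p$ blocks have at most
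\[
3mT(p-\ell)+mT(\ell+1)+2mT\ell=m(3pT+T)
\]
entries. Any $n$ consecutive batches draw on $n+2$ consecutive groups, that is, on $p=2\kappa(n+2)$ blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemmas~\ref{lem:cover} and~\ref{lem:size2}, Lemma~\ref{lem:queue} applies with $D=2L+T$. A job of group $g$ is released no earlier than $gL$, and its tasks are in $Q_g$, $Q_{g+1}$ and $Q_{g+2}$. Its flow-time is therefore at most $4L+D=(36\kappa+1)T$. Call this bound $f(T)$. As $\kappa$ is non-decreasing in $T$, we have $f(2T)\geq2f(T)$. Lemma~\ref{lem:double} with $\mu=\lambda$ gives maximum flow-time $O(\lambda\log(2\lambda))$.

To compute $\lambda$, it suffices to examine the spans and the pairs of release times. Every value of $T$ used is at most $2N$. Hence the layerings, offsets and queues can be computed in time polynomial in $m$ and $N$ per slot.
\end{proof}

\section{Minimize Maximum Flow-time without Clairvoyance}
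\label{sec:nonclair}

\paragraph{Formulation}
A non-clairvoyant algorithm cannot keep a reserve, because it cannot tell which jobs will stay wide. The adversary will make all pending jobs narrow at the same moment.

Let $m\geq4$, $K=\lfloor m/4\rfloor$ and $n=2K(K+1)+1$. A job consists of $m$ \emph{segments} of $m$ tasks each. A segment is either a \emph{path} or a \emph{fan} of $m$ independent tasks. The first segment and exactly one other segment are paths. Every segment has a \emph{key}, which is the last task of a path or one designated task of a fan. The key is the parent of the first task of the next segment if that segment is a path, and of all its tasks if it is a fan. The job is thus an out-tree with $m^2$ tasks.

Let $\mathcal{F}$ be the family of instances that release one such job at each time $im$ with $0\leq i<n$. Tasks carry fixed labels, and the members of $\mathcal{F}$ differ only in the keys and in the positions of the second paths. So $\mathcal{F}$ is finite.

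\begin{lemma}\label{lem:offline}
Every instance in $\mathcal{F}$ has $\OPT\leq4m$.
\end{lemma}
\begin{proof}
The two path segments of a job and the keys of its fans form a path of $3m-2$ tasks starting at the root. All other tasks are leaves whose parents lie on this path. For the job released at time $im$, run this path and then two of the leaves on processor $i\bmod3$ during $[im,(i+3)m)$. Run the remaining $m(m-3)$ leaves on the other $m-3$ processors, numbered $3,\ldots,m-1$, during $[(i+3)m,(i+4)m)$. No two jobs use a processor at the same time.
\end{proof}

\paragraph{The Adversary}
Fix a deterministic non-clairvoyant algorithm. A segment is \emph{revealed} when its first tasks become ready. Let $\tau_q=q(K+1)m$ for $1\leq q\leq2K$. The adversary follows two rules.
\begin{description}
\item[Rule 1] The key of a fan is a task that the algorithm runs in the slot in which it finishes that fan.
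\item[Rule 2] When a segment other than the first is revealed, it is a path if the job has had only one path so far and, in addition, the segment is the last one or is revealed at a time in $(\tau_q,\tau_q+m]$ for some $q$. Otherwise it is a fan.
\end{description}
The other tasks of a fan have no children, so these choices agree with everything that the algorithm has seen. At time $(n-1+K)m$, the adversary fixes all remaining choices in any consistent way. This defines an instance in $\mathcal{F}$ on which the algorithm behaves as it did against the adversary. By Rule~1, each pending job has exactly one revealed unfinished segment up to that time, which we call its \emph{current} segment.

\paragraph{Analysis}

\begin{lemma}\label{lem:trap}
On this instance, the algorithm has maximum flow-time greater than $Km$.
\end{lemma}
\begin{proof}
Suppose not, and fix $q$. A job that runs during $[\tau_q,\tau_q+m)$ was released in $(\tau_q-Km,\tau_q]$, so there are at most $K$ such jobs. For $q>1$ we have $\tau_q-Km=\tau_{q-1}+m$. Hence none of these jobs had a segment revealed in an interval $(\tau_{q'},\tau_{q'}+m]$ with $q'<q$.

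Consider one of these jobs and its current segment at time $\tau_q$. If this is its last segment, the job has at most $m$ tasks left. Otherwise, the job has had only one path so far. By Rule~2, its next segment is a path if it is revealed by time $\tau_q+m$, and this path takes $m$ slots. In either case, the job runs at most $2m$ tasks during $[\tau_q,\tau_q+m)$.

So at least $m^2-2Km\geq m^2/2$ processor-slots are idle in each of these $2K$ disjoint intervals. The last interval ends at time $nm\leq(n-1+K)m$, and all $nm^2$ tasks are run before time $(n-1+K)m$. Therefore
\[
nm^2\leq(n-1+K)m^2-2K\cdot\frac{m^2}{2}=(n-1)m^2,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonclair}]
For the lower bound, draw $|\mathcal{F}|$ members of $\mathcal{F}$ independently and uniformly. Release them as successive phases, each lasting $(n+K+3)m$ slots. By Lemma~\ref{lem:offline}, every resulting instance has $\OPT\leq4m$.

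Fix a deterministic algorithm and a phase, and condition on the earlier phases. If no flow-time has exceeded $Km$ so far, then all earlier jobs are complete, and the algorithm acts on this phase as a deterministic non-clairvoyant algorithm. By Lemma~\ref{lem:trap}, with probability at least $1/|\mathcal{F}|$ some job of the phase is unfinished $Km$ slots after its release. This event is decided within the phase. Hence all flow-times are at most $Km$ with probability at most $(1-1/|\mathcal{F}|)^{|\mathcal{F}|}<1/2$, and the expected maximum flow-time is at least $Km/2$. By averaging, every randomized algorithm has expected maximum flow-time at least $Km/2$ on some fixed instance. Its ratio is at least $K/8$.

For the upper bound, let $T=\OPT$ and fix a job $j$. Let $t<r_j$ be the last slot before $r_j$ that is not full under FIFO, or $t=-1$ if there is none. Every pending job has a ready task, so fewer than $m$ jobs are pending in slot $t$. Each has at most $mT$ tasks. By (B2), at most $m(r_j-t-1+T)$ tasks are released at times $t+1,\ldots,r_j$, while slots $t+1,\ldots,r_j-1$ are full. So at most $(m-1)mT+mT=m^2T$ tasks are pending at time $r_j$.

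Each slot between $r_j$ and $C_j$ either runs $m$ of these tasks or runs all ready tasks of $j$. There are at most $mT$ slots of the first kind. There are at most $T$ of the second kind, since each reduces the remaining span of $j$. Thus $C_j-r_j\leq(m+1)T$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

For the maximum flow-time of DAG jobs at equal speed, the optimal competitive ratio is $\Theta(1)$ with clairvoyance and $\Theta(m)$ without it. The constant ratio comes from setting load aside, as a rejection rule would, and then running that load in the gaps of the schedule.

We have not optimized the constant $56$, and we do not know whether a constant ratio can be achieved in polynomial time. By Lemma~\ref{lem:gap}, this would require a stronger lower bound on the optimum than span and load, already for series-parallel jobs. Our proofs also leave open the case of DAGs whose tasks have different lengths and cannot be preempted.

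\end{document}
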